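\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
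\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\sn}{\sigma_{\rm noise}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Localization of Small Elastic Inclusions of Arbitrary Shape and Contrast by Calibrated Topological Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work concerns the localization of a small inclusion in an elastic body by the topological derivative of a quadratic misfit. We construct one misfit and eight trial balls, one for each choice of the signs of the bulk, shear and density contrasts. For every small isotropic inclusion with the given signs, of any shape, the topological derivative has a unique global maximum. Its distance to the inclusion is at most a constant times the size of the inclusion, and the peak has the width of the diffraction limit. The result holds in any Lipschitz domain and uses three directions of incidence in the plane and six in space. With a suitable weight in the misfit, the inclusion may touch the boundary. The coupling of pressure and shear waves is not an obstruction; what matters is the calibration of the trial inclusion. If the signs are unknown, a maximized topological derivative locates every small homogeneous isotropic inclusion from one plane wave, and every small homogeneous anisotropic inclusion from $d(d+1)/2$ plane waves in dimension $d$. Neither number can be lowered. Finally, the error caused by measurement noise is shown to be of optimal order.
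\end{abstract}

\section{Introduction}

We study the problem of finding a small inclusion in a homogeneous isotropic elastic body from displacements measured on the boundary at one frequency. The problem arises in non-destructive testing, seismic exploration and elastography. In these applications the shape and the material of the inclusion are unknown, and its density and stiffness usually both differ from those of the body.

The topological derivative (TD) comes from shape optimization \cite{SZ} and was brought to elastic wave imaging by Guzina and Bonnet \cite{GB}. One inserts an infinitesimal trial inclusion at a search point, computes the rate at which a misfit decreases, and expects this rate to be largest at the true inclusion. For the Helmholtz equation this expectation was justified in \cite{AGJK}.

The elastic case was analyzed by Ammari, Bretin, Garnier, Jing, Kang and Wahab \cite{ABG}, whose paper is our starting point. They remove the terms coupling pressure and shear waves by a weighted Helmholtz decomposition, and show that the leading term of the resulting functional peaks at the inclusion. Their analysis assumes that the boundary is many wavelengths away, that the number of incident waves is large, and that only the density or only the Lam\'e parameters are perturbed. In the latter case the trial inclusion is assumed to have the same elastic moment tensor as the unknown one, and the peak is computed for disks and balls.

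This analysis was carried over to far-field data in \cite{AKSWY}. For scalar waves and inclusions of finite size, the sign and the decay of the TD are studied in \cite{BBC,BC,Bo}, with restrictions on the scatterer for the sign. Recently, Fei and Garnier \cite{FG} computed the point spread functions of elastic Kirchhoff migration for a small ellipse far from a circular boundary, with Lam\'e contrasts of equal signs. Le and Nguyen \cite{LN} obtained local maxima of a sampling functional at planar point sources. For small rigid bodies, Hu, Li, Liu and Sun \cite{HLLS} obtained local maxima from a single far-field pattern. To our knowledge, no earlier result places the global maximum of a TD at an elastic inclusion of unknown shape and unknown contrasts.

The present paper has three aims.
\begin{itemize}
\item[(i)] We prove such a result for the TD of a quadratic misfit (Theorem \ref{thm:main}). The trial inclusion is a ball whose parameters depend on the inclusion only through the signs of its three contrasts. All sign patterns are allowed. The theorem concerns the functional itself, and not just its leading term, and it does not require the boundary to be far away.
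\item[(ii)] We remove the knowledge of the signs by maximizing the TD over the trial inclusion, and we do so with the least possible number of plane waves (Theorem \ref{thm:blind}).
\item[(iii)] We bound the localization error in the presence of measurement noise and give a matching lower bound for all estimators (Section \ref{sec:noise}).
\end{itemize}
We also show that, in the two cases treated in \cite{ABG}, the coupling terms themselves peak at the inclusion. On the other hand, when density and stiffness both vary, the weighted functional can have a local \emph{minimum} there, even if all the signs are guessed correctly (Proposition \ref{prop:old}).

Several ingredients are known. We measure the data through the reciprocity gap of Andrieux and Ben Abda \cite{AB}. Small-volume expansions for measurable sets, with variational bounds on the moment tensor, go back to \cite{CV,BBFM}. Normalizing a backpropagated image by an inverse Gram matrix is familiar in source localization \cite{PM}, and projecting single-shot data on low-order multipoles is the idea of \cite{HLLS}. The new points are that this normalization is realized by one isotropic trial ball, that it gives a nondegenerate global peak uniformly over all shapes, and that it can be made to work for indefinite moment tensors.

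Section \ref{sec:form} contains the notation and the asymptotic expansion. Section \ref{sec:TD} introduces the misfit and examines the functionals of \cite{ABG}. The localization theorems are proved in Section \ref{sec:mod}, and noise is treated in Section \ref{sec:noise}. Section \ref{sec:conclu} lists the questions that remain open.

\section{Mathematical formulation}\label{sec:form}

\subsection{Preliminaries and notations}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain. Let $\Sym$ be the space of real symmetric $d\times d$ matrices. We denote by $\Lambda_1$ and $\Lambda_2$ its orthogonal projections onto the multiples of $\bI$ and onto the trace-free matrices. A \emph{tensor} is a symmetric linear map of $\Sym$, and tensors are ordered as quadratic forms. With $\bE_0=\bI/\sqrt d$ we put
\[
M_{11}=\bE_0:\MM\bE_0,\qquad \MM_{21}=\Lambda_2\MM\bE_0,\qquad \MM_{22}=\Lambda_2\MM\Lambda_2 .
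\]
The background has density $\rho_0>0$ and elasticity tensor
\[
\CC_0=d\kappa_0\Lambda_1+2\mu_0\Lambda_2,\qquad \kappa_0=\lambda_0+2\mu_0/d>0,\quad \mu_0>0 .
\]
The wave speeds are $c_P=\sqrt{(\lambda_0+2\mu_0)/\rho_0}$ and $c_S=\sqrt{\mu_0/\rho_0}$, and the wave numbers at the frequency $\omega>0$ are $k_\alpha=\omega/c_\alpha$, $\alpha\in\{P,S\}$. We choose the unit of length so that $k_S=1$, and set
\[
\phi(\bx)=\min\{1,|\bx|^2\}.
\]

An \emph{inclusion} of size $\delta$ at $\bz_a\in\overline\Omega$ is a pair of measurable coefficients $(\CC,\rho)$ which equal $(\CC_0,\rho_0)$ outside a measurable set $D\subset\Omega\cap\overline B(\bz_a,\delta)$. For a fixed but arbitrary $K>1$ we assume
\[
K^{-1}\CC_0\le\CC\le K\CC_0,\qquad K^{-1}\rho_0\le\rho\le K\rho_0,\qquad
\tau:=\int_D\big(|\CC-\CC_0|+|\rho-\rho_0|\big)\,d\bx>0 .
\]
The inclusion is \emph{homogeneous} if $\CC$ and $\rho$ are constant on $D$. It is \emph{separated} if ${\rm dist}(D,\partial\Omega)\ge c_0$ for a fixed $c_0>0$. Neither property is assumed unless stated.

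\begin{defn}\label{def:type}
Let $s=(s_\kappa,s_\mu,s_\rho)\in\{-1,1\}^3$. An inclusion is of type $s$ if $s_\rho(\rho_0-\rho)\ge0$ and one of the following holds:
\begin{itemize}
\item[(I)] $\CC=d\kappa\Lambda_1+2\mu\Lambda_2$ with $s_\kappa(\kappa-\kappa_0)\ge0$ and $s_\mu(\mu-\mu_0)\ge0$;
\item[(II)] $s_\kappa=s_\mu$ and $s_\mu(\CC-\CC_0)\ge0$.
\end{itemize}
\end{defn}

Every homogeneous isotropic inclusion has a type. Those of \cite{ABG} satisfy $(\lambda-\lambda_0)(\mu-\mu_0)\ge0$, and so have a type with $s_\kappa=s_\mu$. Case (II) allows anisotropy.

Positive constants $c,C,\delta_0$ may depend on $\Omega$, $\omega$, the background, $K$, the weight $\eps$ of Section \ref{sec:TD}, and $c_0$ when separation is assumed. They do not otherwise depend on the inclusion. Constants with a star, such as $c_*$ and $C_*$, depend \emph{only on $d$ and $c_P/c_S$}.

With $\nabla^s$ the symmetric gradient, consider on $H^1(\Omega)^d$ the bilinear form
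\[
a(\bu,\bv)=\int_\Omega\big(\CC\nabla^s\bu:\nabla^s\bv-\omega^2\rho\,\bu\cdot\bv\big)\,d\bx ,
\]
and let $a_0$ be the same form for $(\CC_0,\rho_0)$. As in \cite{ABG}, $\omega$ is not a Neumann eigenfrequency of the background. Thus the operator $L_0:H^1(\Omega)^d\to(H^1(\Omega)^d)'$ of $a_0$ is invertible. For a traction $\bg\in L^2(\partial\Omega)^d$, the background solution $\bU$ and the perturbed solution $\bu$ are defined by
\begin{equation}\label{eq:pb}
a_0(\bU,\bv)=a(\bu,\bv)=\int_{\partial\Omega}\bg\cdot\bv\,d\sigma\qquad\text{for all }\bv\in H^1(\Omega)^d .
\end{equation}
If $\bV$ is a second background solution, with traction $\partial\bV/\partial\nu$, the reciprocity gap is
\begin{equation}\label{eq:gap}
\mathcal R(\bU,\bV):=\int_{\partial\Omega}(\bU-\bu)\cdot\frac{\partial\bV}{\partial\nu}\,d\sigma
=a_0(\bU-\bu,\bV)=(a-a_0)(\bu,\bV).
\end{equation}

\subsubsection*{Statement of the problem}
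\emph{Find $\bz_a$, up to an error of order $\delta$, from the traces $\bu|_{\partial\Omega}$ produced by the tractions of finitely many plane waves.}

\subsection{Asymptotic analysis and fundamental results}

We use two coercive forms:
\begin{align*}
a_\Omega(\bw,\bv)&=a_0(\bw,\bv)+2\omega^2\rho_0\int_\Omega\bw\cdot\bv &&\text{on }H^1(\Omega)^d,\\
a_\infty(\bw,\bv)&=\int_{\R^d}\CC_0\nabla^s\bw:\nabla^s\bv &&\text{on the completion of }C_c^\infty(\R^d)^d .
\end{align*}
For $\bullet\in\{\Omega,\infty\}$, the elastic moment tensor $\MM_\bullet$ is defined by
\begin{equation}\label{eq:EMT}
\bE:\MM_\bullet\bE=\min_{\bw}\Big\{a_\bullet(\bw,\bw)+\int_D(\CC-\CC_0)(\bE+\nabla^s\bw):(\bE+\nabla^s\bw)\Big\}.
\end{equation}
The tensor $\MM_\infty$ is the usual one, while $\MM_\Omega$ takes a nearby boundary into account. We also put $t=\omega^2\int_D(\rho_0-\rho)$.

\begin{thm}\label{thm:asym}
There are $\delta_0,\gamma>0$ such that, for $\delta\le\delta_0$, problem \eqref{eq:pb} has a unique solution and there is a real tensor $\widehat\MM$ with the following properties. If the background solutions $\bU,\bV$ are restrictions of $C^2$ functions on $\overline B(\bz_a,\delta)$, then
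\begin{equation}\label{eq:asym}
\big|\mathcal R(\bU,\bV)-\nabla^s\bU(\bz_a):\widehat\MM\nabla^s\bV(\bz_a)-t\,\bU(\bz_a)\cdot\bV(\bz_a)\big|
\le C\delta\tau\|\bU\|_{C^2}\|\bV\|_{C^2},
\end{equation}
the norms being taken on that ball. Moreover $|\widehat\MM|\le C\tau$ and $|\widehat\MM-\MM_\Omega|\le C\delta^\gamma\tau$. For separated inclusions, also $|\widehat\MM-\MM_\infty|\le C\delta^\gamma\tau$.
\end{thm}

\begin{proof}
Let $Z\bv=(Z_1\bv,Z_2\bv)=(\nabla^s\bv,\bv)|_D$. Let $Q=Q_1\oplus Q_2$ act on $L^2(D)$ by multiplication, with $Q_1=\CC-\CC_0$ and $Q_2=\omega^2(\rho_0-\rho)$. The operator of $a$ is $L_0+Z^*QZ$. Put $\G=ZL_0^{-1}Z^*$. This is a real self-adjoint operator of norm at most $C$, with blocks $\G_{ij}=Z_iL_0^{-1}Z_j^*$.

\emph{Step 1: the blocks of $\G$.} \v Sne\u\i berg's theorem \cite{Sn} states that, for a bounded operator between two complex interpolation scales, the set of interior parameters at which it is invertible is open. On a Lipschitz domain the spaces $W^{1,p}$, $1<p<\infty$, and their duals form such scales. Hence $L_0:W^{1,p}\to(W^{1,p'})'$ is invertible for some $p\in(2,3)$. Let $1/q=1/p+1/d$, so that $1<q<2$. The Sobolev embedding and H\"older's inequality give
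\begin{equation}\label{eq:meyers}
\|ZL_0^{-1}f\|_{L^2(D)}\le C|D|^{1/2-1/p}\|f\|_{L^q(\Omega)} .
\end{equation}
If $f$ is supported in $D$, then $\|f\|_{L^q}\le|D|^{1/q-1/2}\|f\|_{L^2}$. By this and symmetry,
\begin{equation}\label{eq:blocks}
\|\G_{12}\|+\|\G_{21}\|+\|\G_{22}\|\le C|D|^{1/d}\le C\delta .
\end{equation}

For $F\in L^2(D;\Sym)$ let $\G_\bullet F=\nabla^s\bw|_D$, where $a_\bullet(\bw,\bv)=\int_DF:\nabla^s\bv$ for all $\bv$. If $L_\Omega$ is the operator of $a_\Omega$, then $L_0^{-1}-L_\Omega^{-1}=2\omega^2\rho_0L_0^{-1}L_\Omega^{-1}$. So \eqref{eq:meyers} gives
\[
\|\G_{11}-\G_\Omega\|\le C|D|^{1/2-1/p}.
\]
For $\bullet=\infty$, the field $\bw$ is the convolution of $F$ with first derivatives of the Kelvin matrix, which are $O(|\bx|^{1-d})$. Young's inequality gives
\[
\|\bw\|_{L^2(\Omega)}\le C\|F\|_{L^{4/3}}\le C|D|^{1/4}\|F\|_{L^2}.
\]
If the inclusion is separated, the traction of $\bw$ on $\partial\Omega$ is bounded by $C\|F\|_{L^1}\le C|D|^{1/2}\|F\|_{L^2}$. Then $L_0\bw-Z_1^*F$ has norm at most $C|D|^{1/4}\|F\|_{L^2}$, and so $\|\G_{11}-\G_\infty\|\le C|D|^{1/4}$. In both cases we have, for some $\gamma\in(0,1]$,
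\begin{equation}\label{eq:static}
\|\G_{11}-\G_\bullet\|\le C\delta^\gamma .
\end{equation}

\emph{Step 2: invertibility.} The equation $(1+\G_\bullet Q_1)X=F$ is equivalent to $X=F+\nabla^s\bw$ with
\[
a_\bullet(\bw,\bv)+\int_DQ_1(F+\nabla^s\bw):\nabla^s\bv=0\qquad\text{for all }\bv .
\]
The quadratic part of this problem is at least $K^{-1}a_\bullet$. By the Lax--Milgram lemma, $\|(1+\G_\bullet Q_1)^{-1}\|\le C$. For constant $F=\bE$, the field $\bw$ is the minimizer in \eqref{eq:EMT}, and taking $\bv=\bw$ gives
\begin{equation}\label{eq:EMT2}
\bE:\MM_\bullet\bE=\langle Q_1(1+\G_\bullet Q_1)^{-1}\bE,\bE\rangle .
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the bilinear pairing on $L^2(D)$. By \eqref{eq:blocks} and \eqref{eq:static}, for small $\delta$ the operator $1+\G'Q$ has a uniformly bounded inverse for each $\G'\in\{\G,\ \G_{11}\oplus0,\ \G_\bullet\oplus0\}$. In particular $L_0+Z^*QZ$ is invertible, and $Z\bu=(1+\G Q)^{-1}Z\bU$.

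\emph{Step 3: the expansion.} Put $\T(\G')=Q(1+\G'Q)^{-1}$, a symmetric operator. By \eqref{eq:gap}, $\mathcal R(\bU,\bV)=\langle\T(\G)Z\bU,Z\bV\rangle$. We have
\begin{align*}
\T(\G')&=Q-Q(1+\G'Q)^{-1}\G'Q,\\
\T(\G')-\T(\G'')&=Q(1+\G'Q)^{-1}(\G''-\G')(1+Q\G'')^{-1}Q .
\end{align*}
Since $\|QF\|_{L^2}^2\le C\tau\|F\|_\infty^2$, it follows that for $\|F\|_\infty,\|F'\|_\infty\le1$
\[
|\langle\T(\G')F,F'\rangle|\le C\tau,\qquad
|\langle(\T(\G')-\T(\G''))F,F'\rangle|\le C\tau\|\G'-\G''\| .
\]
Thus we may replace $Z\bU$ and $Z\bV$ by their values at $\bz_a$, and $\G$ by $\G_{11}\oplus0$, with the error stated in \eqref{eq:asym}. This proves \eqref{eq:asym} with
\[
\bE':\widehat\MM\bE=\langle Q_1(1+\G_{11}Q_1)^{-1}\bE,\bE'\rangle .
\]
The remaining estimates follow from the same two inequalities, \eqref{eq:static} and \eqref{eq:EMT2}.
\end{proof}

The first assertion of the next lemma is the classical Voigt--Reuss pair of bounds. The last one controls the coupling of dilation and shear when the moment tensor is indefinite.

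\begin{lem}\label{lem:EMT}
Let $\MM$ be $\MM_\Omega$ or $\MM_\infty$. Then
\begin{equation}\label{eq:VR}
\int_D(\CC_0-\CC_0\CC^{-1}\CC_0)\le\MM\le\int_D(\CC-\CC_0).
\end{equation}
Suppose that the inclusion is of type $s$. In cases {\rm(I)} and {\rm(II)} respectively,
\begin{gather}
s_\kappa M_{11}\ge\frac dK\int_D|\kappa-\kappa_0|,\qquad
s_\mu\MM_{22}\ge\frac2K\Big(\int_D|\mu-\mu_0|\Big)\Lambda_2,\label{eq:I}\\
s_\mu\MM\ge\frac{s_\mu}K\int_D(\CC-\CC_0)\ge0.\label{eq:II}
\end{gather}
In particular $|M_{11}|+|\tr\MM_{22}|+|t|\ge c\tau$. If $s_\kappa\ne s_\mu$, then
\begin{equation}\label{eq:off}
|\MM_{21}|^2\le\vartheta\,|M_{11}|\,|\tr\MM_{22}|,
\end{equation}
with $\vartheta=K$ for $\MM_\Omega$ and $\vartheta=C_*$ for $\MM_\infty$.
\end{lem}

\begin{proof}
For the upper bound in \eqref{eq:VR}, take $\bw=0$ in \eqref{eq:EMT}. For the lower bound, use $a_\bullet(\bw,\bw)\ge\int_D\CC_0\nabla^s\bw:\nabla^s\bw$ and minimize pointwise over the value of $\nabla^s\bw$.

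In case (I) the lower integrand in \eqref{eq:VR} is
\[
d(\kappa-\kappa_0)\frac{\kappa_0}\kappa\Lambda_1+2(\mu-\mu_0)\frac{\mu_0}\mu\Lambda_2 .
\]
This gives \eqref{eq:I}, and more precisely
\begin{equation}\label{eq:M11}
s_\kappa M_{11}\ge d\int_D|\kappa-\kappa_0|\min\{1,\kappa_0/\kappa\}.
\end{equation}
In case (II) with $s_\mu=-1$, \eqref{eq:II} follows from the upper bound. With $s_\mu=1$, apply the inequality $1-x^{-1}\ge(x-1)/K$, valid for $1\le x\le K$, to $\CC_0^{-1/2}\CC\CC_0^{-1/2}$.

Now let $s_\kappa\ne s_\mu$, so that we are in case (I). Let $\MM^\flat$ be the tensor obtained when $\mu$ is replaced by $\mu_0$. Its defining functional depends on $\bE$ only through $\tr\bE$, so $\MM^\flat=m^\flat\Lambda_1$. The minimum \eqref{eq:EMT} is monotone in $\CC$, so $s_\kappa(\MM^\flat-\MM)\ge0$. The Cauchy--Schwarz inequality for this nonnegative tensor yields
\[
|\MM_{21}|^2\le(|m^\flat|-|M_{11}|)\,|\tr\MM_{22}|.
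\]
It remains to show that $|m^\flat|\le\vartheta|M_{11}|$. By \eqref{eq:VR},
\[
|m^\flat|\le d\int_D|\kappa-\kappa_0|\max\{1,\kappa_0/\kappa\},
\]
and comparison with \eqref{eq:M11} gives $\vartheta=K$.

For $\MM_\infty$ we compute $m^\flat$ exactly, as in Hill's solution for equal shear moduli \cite{Hi}. Put $\hat\kappa=2(d-1)\mu_0/d$. Then
\[
a_\infty(\bw,\bw)=(\kappa_0+\hat\kappa)\|\nabla\cdot\bw\|^2_{L^2}+\mu_0\|\nabla\times\bw\|^2_{L^2}.
\]
The divergences of gradient fields are dense in $L^2(\R^d)$. So we may minimize pointwise over the value of $\nabla\cdot\bw$, and we find
\[
m^\flat=d\int_D(\kappa-\kappa_0)\frac{\kappa_0+\hat\kappa}{\kappa+\hat\kappa}.
\]
Comparison with \eqref{eq:M11} gives $\vartheta=(\kappa_0+\hat\kappa)/\min\{\kappa_0,\hat\kappa\}$, which depends only on $d$ and $c_P/c_S$.
\end{proof}

Finally, let $D'$ be a homogeneous ball with coefficients $(\CC',\rho')$. By Eshelby's theorem \cite{Es}, $\G_\infty$ maps a constant $\bE$ to the constant $\mathbb P\bE$, where
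\[
\mathbb P=\frac{\Lambda_1}{d(\lambda_0+2\mu_0)}+\frac1{d+2}\Big(\frac1{\mu_0}+\frac2{d(\lambda_0+2\mu_0)}\Big)\Lambda_2 .
\]
By \eqref{eq:EMT2}, the ball has $(\MM_\infty,t)=|D'|(\MM',t')$ when
\begin{equation}\label{eq:ball}
\CC'=\CC_0+(1-\MM'\mathbb P)^{-1}\MM',\qquad\rho'=\rho_0-t'/\omega^2 .
\end{equation}
Thus every sufficiently small pair $T'=(\MM',t')$ is realized by a ball, and the ball is isotropic if $\MM'$ is.

\section{Imaging small inclusions using TD}\label{sec:TD}

\subsection{Topological derivative of the reciprocity gap misfit}

A \emph{mode} is a pair $\xi=(\bk_\xi,\bp_\xi)$. For each direction $\bth\in S^{d-1}$ there is a pressure mode $(k_P\bth,\bth)$, and there are $d-1$ shear modes $(k_S\bth,\bth^{\perp,l})$, where the $\bth^{\perp,l}$ form an orthonormal basis of $\bth^\perp$. We put
\[
\bU_\xi(\bx)=\bp_\xi e^{i\bk_\xi\cdot\bx},\qquad
\bE_\xi=\tfrac12(\bk_\xi\otimes\bp_\xi+\bp_\xi\otimes\bk_\xi).
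\]
Fix a weight $\eps\in(0,1]$. With $d\bth$ the uniform probability measure on the sphere, define a measure $m$ on the modes by
\[
\int f\,dm=\int_{S^{d-1}}\Big(\eps f(k_P\bth,\bth)+\sum_{l=1}^{d-1}f(k_S\bth,\bth^{\perp,l})\Big)d\bth .
\]

Let $n=d(d+1)/2$. Let $\pm\bth_1,\dots,\pm\bth_n$ be the vertices of a regular hexagon ($d=2$) or icosahedron ($d=3$) inscribed in the unit sphere. The mean of a polynomial of degree at most five over these $2n$ points equals its mean over the sphere \cite{DGS}. Let $m_0$ be defined like $m$, with $d\bth$ replaced by the uniform probability measure on $\{\bth_1,\dots,\bth_n\}$.

The body is probed with the tractions of the $dn$ plane waves $\bU_\xi$ in the support of $m_0$. From the boundary displacements one computes
\[
R(\xi,\eta)=\mathcal R(\bU_\xi,\overline{\bU_\eta})
\]
for every mode $\eta$. We write $R_{\rm meas}$ for the measured values, and take $R_{\rm meas}=R$ until Section \ref{sec:noise}. For a pair $T=(\MM,t)$ define the real amplitude
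\[
A_T(\xi,\eta)=\bE_\xi:\MM\bE_\eta+t\,\bp_\xi\cdot\bp_\eta .
\]
Theorem \ref{thm:asym} gives, with $\widehat T=(\widehat\MM,t)$ and uniformly in the modes,
\begin{equation}\label{eq:data}
R(\xi,\eta)=e^{i(\bk_\xi-\bk_\eta)\cdot\bz_a}A_{\widehat T}(\xi,\eta)+O(\delta\tau).
\end{equation}

Let $R_{D'}$ be the data of a trial ball $D'$ centered at $\bz\in\Omega$, with the coefficients \eqref{eq:ball}. We consider the misfit
\[
\mathcal E(D')=\frac12\iint|R_{D'}-R_{\rm meas}|^2\,dm_0(\xi)\,dm(\eta).
\]
By Theorem \ref{thm:asym}, $R_{D'}=|D'|\big(e^{i(\bk_\xi-\bk_\eta)\cdot\bz}A_{T'}+o(1)\big)$ as the ball shrinks. Expanding the square, we obtain the TD imaging functional
\begin{equation}\label{eq:TD}
\I_{T'}(\bz):=-\frac{\partial\mathcal E}{\partial|D'|}\Big|_{|D'|=0}
=\re\iint R_{\rm meas}\,A_{T'}\,e^{-i(\bk_\xi-\bk_\eta)\cdot\bz}\,dm_0\,dm .
\end{equation}
We use the last expression for all $\bz\in\R^d$ and all $T'$. Up to a positive factor, it is always the TD for a trial ball. By \eqref{eq:data},
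\begin{equation}\label{eq:split}
\I_{T'}(\bz)=\F_{T',\widehat T}(\bz-\bz_a)+r(\bz),\qquad\|r\|_{C^2(\R^d)}\le C|T'|\delta\tau,
\end{equation}
where the point spread function is
\begin{equation}\label{eq:psf}
\F_{T',T}(\bx)=\iint A_{T'}A_T\cos\big((\bk_\xi-\bk_\eta)\cdot\bx\big)\,dm_0\,dm .
\end{equation}

\begin{rem}
Up to constant factors, $R(\xi,\cdot)$ is the far-field pattern of the double layer potential of $\bU_\xi-\bu$. Up to sign, the exterior trace of this potential is the filtered datum of \cite{ABG}. Measuring that datum by its far field, instead of in $L^2(\partial\Omega)$, makes the approximate Helmholtz--Kirchhoff identities unnecessary. This is why \eqref{eq:psf} does not involve $\Omega$.
\end{rem}

\subsection{Sensitivity analysis of TD}

For $\alpha,\beta\in\{P,S\}$, let $\F^{\alpha\beta}_{T',T}$ be the integral \eqref{eq:psf} taken over the $\alpha$-modes $\xi$ and the $\beta$-modes $\eta$, with both directions uniformly distributed on the sphere.

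Let $\bm\Gamma_{0,P}$ and $\bm\Gamma_{0,S}$ be the pressure and shear parts of the outgoing fundamental solution. Then $\im\bm\Gamma_{0,\alpha}(\bx)$ is a negative multiple of the integral of $e^{i\bk_\xi\cdot\bx}\bp_\xi\otimes\bp_\xi$ over the $\alpha$-modes. So the terms $\im\bm\Gamma_{0,\alpha}:\im\bm\Gamma_{0,\beta}$ and $J_{\alpha,\beta}$ of \cite[Section 3.2]{ABG} are positive multiples of $\F^{\alpha\beta}_{T,T}$, with $T=(0,1)$ and $T=(\MM,0)$ respectively. For incident $\alpha$-waves, the leading term of the unweighted functional of \cite{ABG} is a positive combination of $\F^{\alpha P}$ and $\F^{\alpha S}$. The weighted functional keeps only $\F^{\alpha\alpha}$.

\begin{prop}\label{prop:old}
{\rm(i)} Each $\F^{\alpha\beta}_{T,T}$ either vanishes identically or has a strict global maximum at the origin.

{\rm(ii)} Let $d=2$. There are a true disk and a trial disk, both with larger Lam\'e parameters and smaller density than the background, for which $\F^{PP}_{T',T}$ has a strict local minimum at the origin.
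\end{prop}

\begin{proof}
(i) The difference $\F^{\alpha\beta}_{T,T}(0)-\F^{\alpha\beta}_{T,T}(\bx)$ is the integral of $A_T^2\big(1-\cos((\bk_\xi-\bk_\eta)\cdot\bx)\big)$. For $\bx\neq0$ the second factor is positive almost everywhere.

(ii) Take a trial disk with larger Lam\'e parameters. Its tensor $\MM'\bE=a'\bE+b'(\tr\bE)\bI$ is positive by \eqref{eq:II}, so $a'>0$ and $a'+2b'>0$. Hence $\ell:=k_P^2(3a'/4+b')>0$. First let $T=(0,t)$ with $t>0$. If $\psi$ is the angle between the two directions, then
\[
A_{T'}A_T=t\cos\psi\,\big(k_P^2(a'\cos^2\psi+b')+t'\cos\psi\big).
\]
The integral of $\cos(j\psi)\cos((\bk_\xi-\bk_\eta)\cdot\bx)$ is $J_j^2$, where $J_j$ is the Bessel function evaluated at $k_P|\bx|$. Therefore
\begin{align*}
t^{-1}\F^{PP}_{T',T}(\bx)&=\ell J_1^2+\tfrac14k_P^2a'J_3^2+\tfrac12t'(J_0^2+J_2^2)\\
&=\tfrac12t'+\tfrac14(\ell-t')k_P^2|\bx|^2+O(|\bx|^4).
\end{align*}
For $0<t'<\ell$ the Hessian at the origin is positive definite. This persists when the Lam\'e parameters of the true disk are slightly increased, and the gradient at the origin still vanishes because $\F^{PP}$ is even.
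\end{proof}

Thus the leading term of the unweighted functional does peak at $\bz_a$ in both cases of \cite{ABG}. The difficulty lies in the mismatch between $T'$ and the unknown $T$, and correct signs alone do not resolve it. Some information on signs is nevertheless needed for a fixed trial inclusion, because $\F_{T',-T}=-\F_{T',T}$.

\section{Modified imaging framework}\label{sec:mod}

\subsection{Calibrated imaging functional}

Set
\[
g_\kappa=\frac{\eps k_P^2}d,\qquad
g_\mu=\frac{dk_S^2+2\eps k_P^2}{d(d+2)},\qquad
g_\rho=\frac{d-1+\eps}d .
\]
For $s\in\{-1,1\}^3$, the calibrated trial pair and the calibrated functional are
\[
T_s=\Big(\frac{s_\kappa}{g_\kappa}\Lambda_1+\frac{s_\mu}{g_\mu}\Lambda_2,\ \frac{s_\rho}{g_\rho}\Big),\qquad\I_s:=\I_{T_s}.
\]
By \eqref{eq:ball}, a positive multiple of $\I_s$ is the TD of $\mathcal E$ for an explicit isotropic trial ball.

\begin{thm}\label{thm:main}
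There is $\eps_*\in(0,1]$, depending only on $d$ and $c_P/c_S$, with the following property. Let the inclusion be of type $s$, and assume one of the conditions
\begin{itemize}
\item[(a)] $s_\kappa=s_\mu$ and $0<\eps\le1$;
\item[(b)] the inclusion is separated and $0<\eps\le\eps_*$;
\item[(c)] $0<\eps\le\eps_*/K$.
\end{itemize}
If $\delta\le\delta_0$, then $\I_s$ has exactly one global maximizer $\hat\bz$ in $\R^d$. It satisfies
\begin{equation}\label{eq:loc}
|\hat\bz-\bz_a|\le C\delta,\qquad c\tau\le\I_s(\hat\bz)\le C\tau,
\end{equation}
and
\begin{equation}\label{eq:res}
c_*\phi(\bz-\hat\bz)\le1-\frac{\I_s(\bz)}{\I_s(\hat\bz)}\le C_*\phi(\bz-\hat\bz)\qquad\text{for all }\bz\in\R^d .
\end{equation}
Every maximizer of $\I_s$ over $\overline\Omega$ also lies within $C\delta$ of $\bz_a$.
\end{thm}

Condition (a) covers all the inclusions of \cite{ABG}, with both contrasts present at once and without separation. By (b), the single misfit with $\eps=\eps_*$ and its eight trial balls serve all separated homogeneous isotropic inclusions, whatever their shape and material. Estimate \eqref{eq:res} says that the width of the peak is comparable to the shear wavelength and that all side lobes are lower by a fixed fraction. Its constants do not depend on $\Omega$, $K$ or the inclusion.

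\subsection{Sensitivity analysis of the calibrated functional}

Let $\mathcal V=\Sym\times\R^d$. We regard both factors as subspaces of $\mathcal V$, and write its elements as $v=(\beta\bE_0+\bB,\bb)$ with $\bB$ trace-free. Define
\[
f_v(\xi)=g_\kappa^{-1/2}\beta\,\bE_0:\bE_\xi+g_\mu^{-1/2}\,\bB:\bE_\xi+g_\rho^{-1/2}\,\bb\cdot\bp_\xi ,
\]
and extend $v\mapsto f_v$ linearly to the complexification of $\mathcal V$.

Put $y=\sqrt\eps$. Multiplying the values on pressure modes by $y$ identifies $L^2(m)$ isometrically with the space of pairs formed by a scalar function and a tangent vector field on the sphere. Under this identification $f_v$ becomes $\Phi_v=(\Phi_v^P,\Phi_v^S)$, where
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_v^P(\bth)&=\beta+y\big(k_Pg_\mu^{-1/2}\,\bth\cdot\bB\bth+g_\rho^{-1/2}\,\bth\cdot\bb\big),\\
\Phi_v^S(\bth)&=\pi_{\bth}\big(k_Sg_\mu^{-1/2}\,\bB\bth+g_\rho^{-1/2}\,\bb\big),\qquad\pi_{\bth}=\bI-\bth\otimes\bth .
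\end{aligned}
\end{equation}
These expressions are smooth in $y\in[0,1]$, and we use them at $y=0$ as well. Odd polynomials and $\bth\cdot\bB\bth$ have mean zero, and
\[
\int(\bth\cdot\bb)^2d\bth=\frac{|\bb|^2}d,\qquad
\int(\bth\cdot\bB\bth)^2d\bth=\frac{2|\bB|^2}{d(d+2)},\qquad
\int|\pi_{\bth}\bB\bth|^2d\bth=\frac{|\bB|^2}{d+2}.
\]
By the choice of $g_\kappa,g_\mu,g_\rho$, the map $v\mapsto\Phi_v$ is therefore an isometry. Let $\tilde m_0$ be defined like $m_0$, but with all $2n$ directions $\pm\bth_j$. Since $|\Phi_v^P|^2+|\Phi_v^S|^2$ is a polynomial of degree at most four in $\bth$, the map is also an isometry for $\tilde m_0$. Hence, with the Hermitian product $(\cdot,\cdot)$, the operators defined by
\[
(\WW(\bx)v,w)=\int e^{i\bk_\xi\cdot\bx}f_v\overline{f_w}\,dm,\qquad
(\WW_0(\bx)v,w)=\int e^{i\bk_\xi\cdot\bx}f_v\overline{f_w}\,d\tilde m_0
\]
are contractions, and both equal the identity at $\bx=0$. Through \eqref{eq:Phi} they are defined at $y=0$ too. The next lemma shows that $\WW(\bx)$ loses a definite amount of norm.

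\begin{lem}\label{lem:loss}
Let $\be_1,\dots,\be_d$ be the standard basis of $\R^d$. For all $y\in[0,1]$, all $\bx\in\R^d$ and all real unit vectors $v\in\Sym$,
\[
|\WW(\bx)v|\le1-c_*\phi(\bx),\qquad\frac1d\sum_{j=1}^d|\WW(\bx)\be_j|\le1-c_*\phi(\bx).
\]
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $X=\{\Phi_w\}$, where $w$ ranges over complex vectors. It depends continuously on $y$. We write $\bk$ for $k_P\bth$ on the first component and for $k_S\bth$ on the second. For a unit vector $v$,
\[
\Psi_v(\bx):=1-|\WW(\bx)v|^2=\|(1-\Pi)e^{i\bk\cdot\bx}\Phi_v\|^2 .
\]
Since $1-|\WW v|\ge\Psi_v/2$, it suffices to bound $\Psi_v$, for $v\in\Sym$, and $\sum_j\Psi_{\be_j}$ from below by $c_*\phi$. The parameters $y$ and $v$ range over compact sets, so it is enough to establish the following three facts.

\emph{Large $\bx$.} The entries of $\WW(\bx)$ are combinations, with bounded coefficients, of Fourier transforms of finitely many polynomial densities on the sphere. So $\WW(\bx)\to0$ as $|\bx|\to\infty$, uniformly in $y$.

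\emph{Nonzero $\bx$.} Suppose that $\Psi_v(\bx)=0$ with $\bx\ne0$. Some scalar component $P_1$ of $\Phi_v$ is a polynomial that does not vanish identically on the sphere. Then $e^{ik_\alpha\bth\cdot\bx}P_1$ agrees on the sphere with a polynomial. Restrict to a great circle through $\bx/|\bx|$ on which $P_1\not\equiv0$, and let $\psi$ be the angle measured from $\bx$. We find that $e^{ik_\alpha|\bx|\cos\psi}$ is a rational function of $e^{i\psi}$. This is impossible, because it has an essential singularity in that variable. Hence $\Psi_v(\bx)>0$.

\emph{Small $\bx$.} Uniformly in $y$ and $v$,
\[
\Psi_v(\bx)=\|(1-\Pi)(\bk\cdot\bx)\Phi_v\|^2+O(|\bx|^3).
\]
Let $\bh$ be a unit vector. We show that $(\bk\cdot\bh)\Phi_v\notin X$ if $0\ne v\in\Sym$, and also if $v=\bb$ with $0\neq\bb\perp\bh$. The second statement makes the quadratic term of $\sum_j\Psi_{\be_j}$ positive definite. Suppose that
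\[
(\bk\cdot\bh)\Phi_v=\Phi_w,\qquad w=(\beta'\bE_0+\bB',\bb').
\]
Taking real parts, we may assume that $w$ is real.

Let $v=\beta\bE_0+\bB$. The parts of the second components that are even in $\bth$ give
\[
(\bth\cdot\bh)\,\pi_{\bth}\bB\bth=c'\pi_{\bth}\bb'\qquad\text{for some }c'>0.
\]
Take a great circle $\bth(\psi)$ with $\bth(0)=\bh$, and multiply this identity by $d\bth/d\psi$. The right side becomes a trigonometric polynomial of degree at most one. The left side becomes $\frac12\cos\psi\,\frac d{d\psi}(\bth\cdot\bB\bth)$, which has degree three unless $\bth\cdot\bB\bth$ is constant on the circle. So $\bth\cdot\bB\bth$ is constant on the sphere. Thus $\bB=0$, and then $\bb'=0$. The odd parts of the first components now give $\beta\,\bth\cdot\bh=0$ for all $\bth$. So $v=0$, a contradiction.

Let $v=\bb$ with $0\ne\bb\perp\bh$. The odd parts of the second components give
\[
\pi_{\bth}(\bb\otimes\bh-c''\bB')\bth=0\qquad\text{for some }c''>0.
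\]
Every vector is then an eigenvector of $\bb\otimes\bh-c''\bB'$, so this matrix is a multiple of $\bI$. Hence $\bb\otimes\bh$ is symmetric, which is false.
\end{proof}

\begin{prop}\label{prop:psf}
There is $\eps_*'>0$, depending only on $d$ and $c_P/c_S$, with the following property. Let $0<\eps\le1$, and let $T=(\MM,t)$ satisfy $s_\kappa M_{11}\ge0$, $s_\mu\MM_{22}\ge0$ and $s_\rho t\ge0$. Assume either that $s_\kappa=s_\mu$ and $s_\mu\MM\ge0$, or that \eqref{eq:off} holds with $\eps\vartheta\le\eps_*'$. Then $\F=\F_{T_s,T}$ satisfies
\begin{gather*}
\F(0)=g_\kappa|M_{11}|+g_\mu|\tr\MM_{22}|+dg_\rho|t|,\\
\F(0)-\F(\bx)\ge c_*\F(0)\phi(\bx),\qquad\|\F\|_{C^3(\R^d)}\le C_*\F(0).
\end{gather*}
\end{prop}

\begin{proof}
The integrand of \eqref{eq:psf} is even in each polarization, and it is unchanged when both wave vectors are reversed. The sum over shear polarizations does not depend on the basis. So we may replace $m_0$ by $\tilde m_0$ in \eqref{eq:psf}.

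On $\mathcal V$ define
\[
\mathsf g=(g_\kappa\Lambda_1+g_\mu\Lambda_2)\oplus g_\rho\bI,\qquad
\Sigma=(s_\kappa\Lambda_1+s_\mu\Lambda_2)\oplus s_\rho\bI,\qquad
\widetilde T=\mathsf g^{1/2}(\MM\oplus t\bI)\mathsf g^{1/2}.
\]
In a real orthonormal basis $(v_i)$ of $\mathcal V$,
\[
A_T=\sum_{i,j}\widetilde T_{ij}f_{v_i}(\xi)f_{v_j}(\eta),\qquad
A_{T_s}=\sum_{i,j}\Sigma_{ij}f_{v_i}(\xi)f_{v_j}(\eta).
\]
Consequently
\begin{equation}\label{eq:H}
\F(\bx)=\sum_{i,j}\widetilde T_{ij}H_{v_i,v_j}(\bx),\qquad
H_{v,w}(\bx):=\re\big(\Sigma\WW_0(\bx)v,\WW(\bx)w\big).
\end{equation}
In particular $\F(0)=\tr(\Sigma\widetilde T)$, which is the stated value. For real unit vectors $v,w$, the function $H_{v,w}$ is even and $\|H_{v,w}\|_{C^3}\le C_*$. Since $\Sigma\WW_0(\bx)$ is a contraction, $|H_{v,v}(\bx)|\le|\WW(\bx)v|$.

In the first case, diagonalize the block of $\widetilde T$ on $\Sym$, with real unit eigenvectors $v_i$ and eigenvalues $\ell_i$. Then $\F(0)=\sum_i|\ell_i|+dg_\rho|t|$. By Lemma \ref{lem:loss},
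\begin{equation}\label{eq:diag}
\F(\bx)\le\sum_i|\ell_i|\,|\WW(\bx)v_i|+g_\rho|t|\sum_j|\WW(\bx)\be_j|\le\big(1-c_*\phi(\bx)\big)\F(0).
\end{equation}
The $C^3$ bound follows from \eqref{eq:H}.

In the second case, write $\F=\F_1+\F_2$. Here $\F_1$ comes from $t$ and the diagonal blocks $M_{11}$, $\MM_{22}$, and
\[
\F_2=H_{\bE_0,\bB}+H_{\bB,\bE_0},\qquad\bB=\sqrt{g_\kappa g_\mu}\,\MM_{21}.
\]
We have $\F_2(0)=0$. The argument just given applies to $\F_1$, so $\F_1$ satisfies \eqref{eq:diag} and the $C^3$ bound. By \eqref{eq:off} and the inequality of the means, $|\bB|\le\frac12\sqrt\vartheta\,\F(0)$.

At $y=0$, formula \eqref{eq:Phi} gives $\Phi_{\bE_0}=(1,0)$, and $\Phi^P_v=0$ for all $v\perp\bE_0$. So at $y=0$ the operators $\WW(\bx)$, $\WW_0(\bx)$ and $\Sigma$ all preserve the line through $\bE_0$ and its orthogonal complement. For a fixed $\bB$, the function $H_{\bE_0,\bB}+H_{\bB,\bE_0}$ therefore vanishes identically at $y=0$. The derivatives of $\WW$ and $\WW_0$ of order at most three are bounded and Lipschitz in $y$, uniformly in $\bx$. Hence
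\[
\|\F_2\|_{C^3}\le C_*y|\bB|\le C_*\sqrt{\eps\vartheta}\,\F(0).
\]
Since $\F_2$ is even and vanishes at the origin, $|\F_2(\bx)|\le C_*\sqrt{\eps\vartheta}\,\F(0)\phi(\bx)$. If $\eps_*'$ is small enough, this is at most half of the gain in \eqref{eq:diag}.
\end{proof}

To pass from the point spread function to the functional we use an elementary lemma. Here $\|\cdot\|_{C^j}$ is the largest supremum on $\R^d$ of the operator norms of the derivatives of order at most $j$.

\begin{lem}\label{lem:pert}
Let $F$ be a real function with $F(0)=1$, $1-F\ge c_1\phi$ and $\|F\|_{C^3}\le C_1$. There are $\zeta_0,c_2,C_2>0$, depending only on $c_1$ and $C_1$, such that the following holds for $G=F+r$ whenever $\zeta:=\|r\|_{C^2}\le\zeta_0$. Every $\bx$ with $G(\bx)\ge G(0)$ satisfies $|\bx|\le2\zeta/c_1$. The function $G$ has a unique global maximizer $\hat\bx$, and
\[
c_2\phi(\bx-\hat\bx)\le G(\hat\bx)-G(\bx)\le C_2\phi(\bx-\hat\bx).
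\]
\end{lem}

\begin{proof}
If $G(\bx)\ge G(0)$, then $c_1\phi(\bx)\le r(\bx)-r(0)\le2\zeta\min\{1,|\bx|\}$. For $2\zeta<c_1$ this gives the first claim, and it shows that the maximum is attained.

We have $\nabla^2F(0)\le-2c_1\bI$. Put $r_0=\min\{1,c_1/(2C_1)\}$ and $\zeta_0=c_1r_0^2/4$. Then $\nabla^2G\le-c_1\bI$ on the ball $|\bx|\le r_0$, and all maximizers lie in $|\bx|\le r_0/2$. This gives uniqueness, and the lower bound inside the ball. Outside the ball,
\[
G(\hat\bx)-G(\bx)\ge G(0)-G(\bx)\ge c_1r_0^2-2\zeta\ge c_1r_0^2/2 .
\]
The upper bound follows from Taylor's formula at $\hat\bx$ and the boundedness of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T=(\MM_\Omega,t)$ in cases (a) and (c), and $T=(\MM_\infty,t)$ in case (b). If $\eps_*$ is small enough, Lemma \ref{lem:EMT} shows that $T$ satisfies the hypotheses of Proposition \ref{prop:psf}. It also shows that $c\tau\le\F_{T_s,T}(0)\le C\tau$.

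By Theorem \ref{thm:asym}, the difference $\F_{T_s,\widehat T}-\F_{T_s,T}$ has $C^3$ norm at most $C\delta^\gamma\tau$. It is even, so it differs from its value at the origin by at most $C\delta^\gamma\tau\phi(\bx)$. For small $\delta$, the function
\[
F=\F_{T_s,\widehat T}\big/\F_{T_s,\widehat T}(0)
\]
therefore satisfies the hypotheses of Lemma \ref{lem:pert}, with constants that depend only on $d$ and $c_P/c_S$. By \eqref{eq:split}, $\I_s(\bz_a+\cdot)/\F_{T_s,\widehat T}(0)$ differs from $F$ by at most $C\delta$ in $C^2$. Lemma \ref{lem:pert} now gives \eqref{eq:loc} and \eqref{eq:res}. It also gives the last assertion, since at a maximizer over $\overline\Omega$ the value of $\I_s$ is at least $\I_s(\bz_a)$.
\end{proof}

\subsection{Imaging without sign information}

In this subsection only pressure modes are used. The incident directions form a finite set $\Theta$. We replace $m_0\otimes m$ by the uniform probability measure on $\Theta\times S^{d-1}$, both in the misfit and in \eqref{eq:TD}, and write $\|\cdot\|$ for the corresponding $L^2$ norm. Let $Y$ be the real linear space of all amplitudes $A_{T'}$, with $\MM'$ not necessarily isotropic. Let $\Pi_Y$ be the orthogonal projection onto $Y$. The largest normalized TD at $\bz$ is
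\[
\I_{\max}(\bz):=\sup_{A_{T'}\ne0}\frac{\I_{T'}(\bz)}{\|A_{T'}\|}
=\Big\|\Pi_Y\re\big(R_{\rm meas}\,e^{-i(\bk_\xi-\bk_\eta)\cdot\bz}\big)\Big\| .
\]
Its definition uses no information on the inclusion.

\begin{thm}\label{thm:blind}
Assume one of the following:
\begin{itemize}
\item[(a)] $\Theta$ consists of one arbitrary direction, and the inclusion is isotropic of some type; this includes every homogeneous isotropic inclusion;
\item[(b)] $\Theta=\{\bth_1,\dots,\bth_n\}$, and the inclusion is homogeneous, with arbitrary anisotropy.
\end{itemize}
Then, for $\delta\le\delta_0$, all the conclusions of Theorem \ref{thm:main} hold for $\I_{\max}$. On the other hand, for any family of fewer than $n$ plane waves, every set $D$ of positive measure carries a homogeneous inclusion that does not change their boundary data.
\end{thm}

\begin{proof}
Put $A=A_{\widehat T}$. For an incident direction $\bth$ and a test direction $\bth'$,
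\[
A(\bth,\bth')=k_P^2\,\bth'\cdot\big(\widehat\MM(\bth\otimes\bth)\big)\bth'+t\,\bth\cdot\bth' .
\]
The two terms have opposite parities in $\bth'$. So $\|A\|$ is comparable to $\max_{\bth\in\Theta}|\widehat\MM(\bth\otimes\bth)|+|t|$, and $\|A\|\le C\tau$. We claim that $\|A\|\ge c\tau$. By Theorem \ref{thm:asym} it suffices to check this with $\MM=\MM_\Omega$ in place of $\widehat\MM$. In both cases $|t|=\omega^2\int_D|\rho-\rho_0|$.

In case (a), let $\bE=\bth\otimes\bth$ and $\bE_j=\Lambda_j\bE$ for $j=1,2$. Then $|\bE_1|^2=1/d$ and $|\bE_2|^2=(d-1)/d$. Consider
\[
(s_\kappa\bE_1+s_\mu\bE_2):\MM\bE .
\]
If $s_\kappa=s_\mu$, this is $s_\mu\bE:\MM\bE$, and we use \eqref{eq:II}. If $s_\kappa\neq s_\mu$, the cross terms cancel. It then equals $s_\kappa\bE_1:\MM\bE_1+s_\mu\bE_2:\MM\bE_2$, and we use \eqref{eq:I}. In either case it is at least $c\int_D|\CC-\CC_0|$, which proves the claim.

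In case (b), the matrices $\bth_j\otimes\bth_j$ span $\Sym$. Indeed, $\sum_j(\bth_j\cdot\bE\bth_j)^2=n\int(\bth\cdot\bE\bth)^2d\bth>0$ for $\bE\ne0$. So it suffices to bound $|\MM|$ from below. On $D$, choose a unit solution of $\CC\bE=\ell\,\CC_0\bE$ with $|\ell-1|$ maximal. Then $|\ell-1|\ge c|\CC-\CC_0|$, and \eqref{eq:VR} gives
\[
|D|(1-\ell^{-1})\,\bE:\CC_0\bE\le\bE:\MM\bE\le|D|(\ell-1)\,\bE:\CC_0\bE .
\]
The two bounds have the same sign and $K^{-1}\le\ell\le K$. Hence $|\MM|\ge c|D||\CC-\CC_0|$, and the claim follows.

Now put $\chi=k_P(\bth-\bth')\cdot\bx$. Since $A$ is real, \eqref{eq:data} gives
\[
\frac{\I_{\max}(\bz_a+\bx)^2}{\|A\|^2}=F(\bx)+r(\bx),\qquad
F(\bx)=\frac{\|\Pi_Y(A\cos\chi)\|^2}{\|A\|^2},\qquad\|r\|_{C^2}\le C\delta .
\]
Here $\|F\|_{C^3}\le C_*$, and $F(0)=1$ because $A\in Y$. Moreover
\[
1-F(\bx)\ge\|A\sin\chi\|^2/\|A\|^2 .
\]
Let $P_1$ be a real polynomial of degree at most two with unit norm on the sphere. The integral $\int P_1(\bth')^2\sin^2\chi\,d\bth'$ is positive for $\bx\ne0$ and tends to $1/2$ as $|\bx|\to\infty$. Near the origin it equals a positive definite quadratic form plus $O(|\bx|^4)$. By compactness in $P_1$ and $\bth$, it is at least $c_*\phi(\bx)$. So $1-F\ge c_*\phi$, and Lemma \ref{lem:pert} applies to $\I_{\max}^2/\|A\|^2$. The conclusions pass to $\I_{\max}$, because $1-x\le1-x^2\le2(1-x)$ on $[0,1]$.

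Finally, consider fewer than $n=\dim\Sym$ plane waves. There is a nonzero $\bB\in\Sym$ orthogonal to all their matrices $\bE_\xi$, and we may take it as small as we wish. Let $\CC=\CC_0+\bB\otimes\bB$ and $\rho=\rho_0$ on $D$. Then $(\CC-\CC_0)\nabla^s\bU_\xi=0$, so $\bu=\bU_\xi$ solves \eqref{eq:pb} for each of these waves.
\end{proof}

\section{Statistical stability with measurement noise}\label{sec:noise}

\subsection{Measurement noise model}

We use the model of \cite[Section 5.1]{ABG}. Each measured displacement is the true one plus a circular Gaussian white noise on $\partial\Omega$ of intensity $\sn^2$, and the noises for different incident waves are independent. Let $N$ be the $L^2$ norm of $R_{\rm meas}-R$ for the measure used in the misfit. By \eqref{eq:gap},
\[
\EE|R_{\rm meas}(\xi,\eta)-R(\xi,\eta)|^2=\sn^2\|\partial\bU_\eta/\partial\nu\|^2_{L^2(\partial\Omega)} .
\]
Hence $\EE N^2\le C\sn^2$.

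\subsection{Stability analysis}

\begin{thm}\label{thm:noise}
Under the hypotheses of Theorem \ref{thm:main} or Theorem \ref{thm:blind}, let $\hat\bz$ be a measurably chosen maximizer over $\overline\Omega$ of the corresponding functional, computed from noisy data. Then
\[
|\hat\bz-\bz_a|\le C\Big(\delta+\frac N\tau\Big),\qquad
\EE|\hat\bz-\bz_a|\le C\Big(\delta+\frac{\sn}\tau\Big).
\]
\end{thm}

\begin{proof}
The noise adds a term of $L^2$ norm $N$ to the remainder in \eqref{eq:data}. If $\delta+N/\tau$ is smaller than a suitable constant, the proofs of Theorems \ref{thm:main} and \ref{thm:blind} apply with $\|r\|_{C^2}\le C(\delta+N/\tau)$. The first bound then follows from Lemma \ref{lem:pert}. Otherwise it holds because $\Omega$ is bounded. Taking expectations gives the second bound.
\end{proof}

The first term is the size of the inclusion. Where the second term dominates, its order cannot be improved by any method.

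\begin{prop}
Fix a finite family of plane waves and a ball $B(\bz_0,4r_0)\subset\Omega$. Consider a homogeneous inclusion at $\bz_0$ with $\CC=\CC_0$, and suppose that $\delta\le\delta_0$ and $\delta\le\sn/\tau\le r_0$. Consider also its translate by a vector $\bh$ with $|\bh|=\sn/\tau$. Every estimator $\tilde\bz$ based on the noisy boundary displacements satisfies
\[
\EE|\tilde\bz-\bz_a|\ge c\,\sn/\tau
\]
for at least one of the two inclusions. The constant $c$ may also depend on the family and on $r_0$.
\end{prop}

\begin{proof}
Both inclusions have $\widehat\MM=0$ and the same $t$, with $|t|\le C\tau$. Let $\bu_1,\bu_2$ be the two responses to one incident wave. Let $\bV$ be the background solution with a traction $\bg$ of unit $L^2$ norm. By interior regularity, the $C^2$ norm of $\bV$ on $B(\bz_0,3r_0)$ is at most $C$. So \eqref{eq:asym} gives
\[
\Big|\int_{\partial\Omega}(\bu_1-\bu_2)\cdot\bg\,d\sigma\Big|\le C\tau(|\bh|+\delta)\le C\sn .
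\]
Thus $\|\bu_1-\bu_2\|_{L^2(\partial\Omega)}\le C\sn$. The Kullback--Leibler divergence $\mathrm{KL}$ between the two laws of the data is therefore at most $C$. By the Bretagnolle--Huber inequality \cite[Chapter 2]{Ts}, the two error probabilities of any test between these laws add up to at least $\frac12e^{-\mathrm{KL}}$. Apply this to the test that selects the location nearest to $\tilde\bz$. For one of the two inclusions, $|\tilde\bz-\bz_a|\ge|\bh|/2$ with probability at least $\frac14e^{-C}$.
\end{proof}

\section{Conclusion}\label{sec:conclu}

We have shown that the TD of a quadratic misfit has its unique global maximum at a small elastic inclusion of any shape, provided that the trial ball is calibrated by the Gram matrix of the probing waves and has the signs of the contrasts. No separation of pressure and shear components in the image is needed. Maximizing over the trial inclusion removes the need for the signs and reduces the number of plane waves to the minimum. Both functionals resolve at the scale of the wavelength, and their error under measurement noise has the optimal order.

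Some questions are left open. For inclusions that touch the boundary and have bulk and shear contrasts of opposite signs, the weight in Theorem \ref{thm:main} depends on the bound $K$; we do not know whether this is necessary. We do not claim that the number of waves in that theorem is minimal. Cavities, cracks and rigid inclusions lie outside Theorem \ref{thm:asym}, although Proposition \ref{prop:psf} applies to every semidefinite moment tensor. Partial boundary data and random media have not been considered.

\end{document}
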